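# Existence of Charged Anisotropic Compact Stars in $f(\mathcal R,\mathcal T,\mathcal R_{\gamma\upsilon}\mathcal T^{\gamma\upsilon})$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves the existence of static charged anisotropic stars in the model $\mathcal R+\beta\mathcal R_{\gamma\upsilon}\mathcal T^{\gamma\upsilon}$. Earlier decoupled models in this theory leave the matter variables implicit and were tested graphically at selected parameter values. We obtain the exact decoupled equations and show that smooth matching forces the fluid density, the pressure and their gradients to vanish at the surface. We then construct a regular solution of the full field equations for every charge, mass and radius with $0<S<M\le R/4$, every coupling with $|\beta|\le R^2\min\{1/200,\,S/(10M)\}$, and every anisotropy parameter $\varphi\in[0,1]$. It joins the Reissner–Nordström exterior without a surface layer and satisfies all energy conditions. Its squared sound speeds lie in $[0,0.27]$ and its adiabatic index is at least $3/2$. A second family follows by minimal geometric deformation. We also show that net charge is essential: for $\beta\neq0$, a neutral isotropic star whose sound speed vanishes at the surface cannot keep its adiabatic index uniformly above $4/3$.

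## 1 Introduction

In General Relativity (GR), the Einstein tensor depends algebraically on the energy-momentum tensor. Theories with matter-geometry coupling change this relation, and compact stars are a natural place to test them. Harko *et al.* [1] allowed the Lagrangian to depend on the trace $\mathcal T$. Haghani *et al.* [2] and Odintsov and Sáez-Gómez [3] added the invariant $\mathcal Q=\mathcal R_{\gamma\upsilon}\mathcal T^{\gamma\upsilon}$, which brings second derivatives of the density and pressure into the field equations. Sharif and Waseem [4] studied neutral stars in the model $\mathcal R+\beta\mathcal Q$ numerically, with a different matter Lagrangian from ours.

Matter derivatives are known to cause difficulties at a stellar surface. Barausse *et al.* [5] and Pani and Sotiriou [6] found surface singularities for polytropes in Palatini $f(\mathcal R)$ and Born–Infeld gravity, and Kim [7] examined the backreaction on the fluid. Senovilla [8] and Rosa [9] derived the additional junction conditions of $f(\mathcal R)$ and $f(\mathcal R,\mathcal T)$ theories. Pandya *et al.* [10] recently found obstructions to a finite surface density in linear $f(\mathcal R,\mathcal T)$ gravity.

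Gravitational decoupling by minimal geometric deformation (MGD) is due to Ovalle [11], and the pressure-like and density-like constraints to Ovalle *et al.* [12]. The work closest to ours is that of Sharif and Naseer [13], who applied these constraints to the charged Krori–Barua metric [14] in $\mathcal R+\beta\mathcal Q$ gravity. They reported viability and stability from plots with $M=1$, $R=5$, $S\in\{0.1,0.8\}$ and $\beta\in\{-0.1,-0.05\}$. The same authors treated the uncharged case [15] and the extended deformation [16], and the method continues to be used in related theories [17]. In [13,16], the expressions for density and pressure still contain derivatives of these same unknowns. To our knowledge, no existence theorem for a matched star in this model has been given.

This paper proves such a theorem on an explicit parameter region containing all the above values of $M,R,S,\beta$, with no expansion in $\beta$. Section 2 gives the field equations. Section 3 treats decoupling and matching. Section 4 constructs two families of solutions, proves their physical acceptability and shows why charge is needed. Section 5 summarizes the results and their limits.

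## 2 The $f(\mathcal R,\mathcal T,\mathcal Q)$ Gravity

We use the action of [13],

$$\int\left[\frac{\mathcal R+\beta\mathcal Q}{16\pi}+\mathcal L_m+\mathcal L_{\mathcal E}+\varphi\mathcal L_\Lambda\right]\sqrt{-g}\,d^4x,\qquad \mathcal L_m=-\mu. \tag{1}$$

The tensor $\mathcal T_{\gamma\upsilon}$ in $\mathcal Q$ describes a perfect fluid with density $\mu$ and pressure $P$. The Maxwell stress $\mathcal E_{\gamma\upsilon}$ and the extra source $\Lambda_{\gamma\upsilon}$ are minimally coupled. As in [2], the second metric derivative of $\mathcal L_m$ is set to zero. Equation (3) of [2] then reads

$$\begin{aligned}(1+\beta\mu)\mathcal G_{\gamma\upsilon}+\beta\Big[&\tfrac12g_{\gamma\upsilon}(\nabla_\sigma\nabla_\tau\mathcal T^{\sigma\tau}-\mathcal Q)+\tfrac12\Box\mathcal T_{\gamma\upsilon}-\nabla_\sigma\nabla_{(\gamma}\mathcal T^\sigma_{\upsilon)}\\&+2\mathcal R_{\sigma(\gamma}\mathcal T^\sigma_{\upsilon)}-\tfrac12\mathcal R\mathcal T_{\gamma\upsilon}\Big]=8\pi(\mathcal T_{\gamma\upsilon}+\mathcal E_{\gamma\upsilon}+\varphi\Lambda_{\gamma\upsilon}).\end{aligned}\tag{2}$$

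The interior metric is

$$ds^2=-e^{\xi}dt^2+e^\chi dr^2+r^2d\Omega^2=-N^2dt^2+d\ell^2+r^2d\Omega^2 .$$

A dot denotes $d/d\ell$ and a prime $d/dr$. With $u=\dot r$ and $y=\dot N/N$, the components $G_0=-\mathcal G^0_0$, $G_1=\mathcal G^1_1$, $G_2=\mathcal G^2_2$ are

$$G_0=\frac{1-u^2}{r^2}-\frac{2\dot u}r,\qquad G_1=\frac{u^2-1}{r^2}+\frac{2uy}r,\qquad G_2=\dot y+y^2+\frac{uy+\dot u}r. \tag{3}$$

We write

$$\rho=8\pi\mu,\quad p=8\pi P,\quad w=\rho-p,\quad \alpha=\frac\beta{8\pi},\quad F=1+\alpha p,\quad W=1+\alpha(\rho+2p).$$

The effective matter variables are $\hat\rho=\rho-8\pi\varphi\Lambda^0_0$, $\hat p_r=p+8\pi\varphi\Lambda^1_1$ and $\hat p_\perp=p+8\pi\varphi\Lambda^2_2$. If $q$ is the enclosed charge, Eq. (2) becomes (Appendix A)

$$FG_0+\frac\alpha2\Big(\ddot w+\frac{2u\dot w}r\Big)=\hat\rho+\frac{q^2}{r^4}, \tag{4}$$

$$WG_1+\alpha\Big(\frac{2u\dot p}r-\frac{y\dot w}2\Big)=\hat p_r-\frac{q^2}{r^4}, \tag{5}$$

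$$WG_2+\alpha\Big(\ddot p+2y\dot p+\frac{u\dot p}r+\frac{y\dot w}2\Big)=\hat p_\perp+\frac{q^2}{r^4}. \tag{6}$$

Maxwell's equations give the charge density $\dot q/(4\pi r^2)$.

Put $X=G_0+G_1$ and $Y=G_1+G_2$. Equations (4)–(6) imply the equilibrium condition (Appendix A)

$$\frac1{r^4}\frac{dq^2}{d\ell}=\frac{d\hat p_r}{d\ell}+y(\hat\rho+\hat p_r)-\frac{2u}r(\hat p_\perp-\hat p_r)+\alpha\big[(\rho+p)yG_0-J_1\dot\rho-J_2\dot p\big], \tag{7}$$

where

$$4J_1=6G_1-X-2Y,\qquad 4J_2=6G_1-3X+2Y .$$

## 3 Gravitational Decoupling

Let $(\xi,\nu,\rho,p,q)$ solve Eqs. (4)–(6) with $\varphi=0$ and $e^{-\chi}=\nu$. The MGD replaces $\nu$ by $\nu+\varphi b$ and keeps the other functions fixed.

We have $u=\sqrt\nu$ and $y=\sqrt\nu\,\xi'/2$, and for any function $g$,

$$\dot g=\sqrt\nu\,g',\qquad \ddot g=\nu g''+\tfrac12\nu'g'.$$

The left sides of Eqs. (4)–(6) are therefore affine in $(\nu,\nu')$. Hence the deformed metric solves the full equations for $\varphi\ne0$ exactly when

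$$\begin{aligned}8\pi\Lambda^0_0&=F\Big(\frac{b'}r+\frac b{r^2}\Big)-\frac\alpha2\Big[b\Big(w''+\frac{2w'}r\Big)+\frac{b'w'}2\Big],\\
8\pi\Lambda^1_1&=b\Big[W\Big(\frac{\xi'}r+\frac1{r^2}\Big)+\alpha\Big(\frac{2p'}r-\frac{\xi'w'}4\Big)\Big],\\
8\pi\Lambda^2_2&=W\Big[b\Big(\frac{\xi''}2+\frac{\xi'^2}4+\frac{\xi'}{2r}\Big)+b'\Big(\frac{\xi'}4+\frac1{2r}\Big)\Big]\\&\quad+\alpha\Big[b\Big(p''+\xi'p'+\frac{p'}r+\frac{\xi'w'}4\Big)+\frac{b'p'}2\Big].\end{aligned}\tag{8}$$

The second sector used in [13] is the case $\alpha=0$ of Eq. (8). The additional terms arise because the curvature-matter corrections themselves depend on $\chi$.

We next match at $\Sigma:\ r=R$ to the Reissner–Nordström exterior of mass $M$ and charge $S$, with $|S|<R$. Outside, $\mu=P=\Lambda_{\gamma\upsilon}=0$. We call the matching *smooth* if:

- both fundamental forms and $q$ are continuous;
- $N,r,\rho,p$ are $C^2$ up to $\Sigma$ from inside;
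- the field equations hold across $\Sigma$ with no surface source.

Continuity of the fundamental forms makes $N$ and $r$ of class $C^1$ in $\ell$, so the $G_i$ are bounded. For $\beta\ne0$, Eq. (4) then requires the distribution $\ddot w+2u\dot w/r$ to be bounded. Thus $w$ and $\dot w$ are continuous, and Eq. (6) gives the same for $p$ and $\dot p$. Conversely, when these four functions are continuous, no term is singular on $\Sigma$. Finally, $G_1$ is continuous and equals $-S^2/R^4$ on $\Sigma$, so Eq. (5) gives $\hat p_r(R)=0$. We have proved the following.

**Proposition 1.** *For $\beta\neq0$, an interior with the first two properties above matches smoothly if and only if*

$$\mu=\dot\mu=P=\dot P=0\quad\text{on }\Sigma. \tag{9}$$

*In that case $\varphi\Lambda^1_1(R)=0$.*

In particular, an MGD with $\varphi\ne0$ needs $b(R)=0$, because $1+R\xi'(R)>0$.

Neither solution of [13] matches smoothly. The first imposes $G_1(R)=0$, whereas a charged exterior has $G_1(R)=-S^2/R^4$. The second has $b(R)=e^{-\mathcal CR^2}-1\ne0$, where $\mathcal C$ is the Krori–Barua constant. A different construction is therefore needed.

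## 4 Anisotropic Solutions

We prescribe matter profiles satisfying Eq. (9) and solve for the metric and the charge. Treating the charge as an output is a familiar device in GR [14,18]. The task here is to reach the prescribed exterior from a regular center while keeping $q^2$ positive. For both constructions we assume

$$0<S<M\le\frac R4,\qquad \frac{|\beta|}{R^2}\le\min\Big\{\frac1{200},\frac S{10M}\Big\}. \tag{10}$$

### 4.1 Solution I

Let $4\pi L^3/3$ be the proper volume of the star, and take $L$ as the unit of length. Define $x\in[0,1]$ by $r^2d\ell=x^2dx$ and put $r=x\lambda$. Then

$$\frac d{d\ell}=\lambda^2\frac d{dx},\qquad \lambda^3=\frac3{x^3}\int_0^xs^2u\,ds,\qquad \alpha=\frac{\lambda(1)^2}{8\pi}\,\frac{\beta}{R^2}. \tag{11}$$

The physical scale is recovered from $L=R/\lambda(1)$.

For $0\le\varphi\le1$ we choose

$$h=1-x^{50},\qquad \hat\rho=\rho=ah^2,\qquad \hat p_r=p=ch^3,\qquad \hat p_\perp=(1-\varphi)ch^3+\varphi ch^2, \tag{12}$$

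with constants $a,c$ to be determined. This is a polytrope $P\propto\mu^{3/2}$ together with a tangential source $8\pi\Lambda^2_2=cx^{50}h^2$. It is isotropic at $\varphi=0$. The large exponent serves to shorten the estimates.

**Reduction to two equations.** Set $\delta=u+ry-1$. Equation (3) gives the identities

$$G_1=\frac{2u\delta-(1-u)^2}{r^2}, \tag{13}$$

$$\frac{d\delta}{dx}+\frac kx\,\delta=\frac{xY}\lambda,\qquad k=\frac{2+\delta}{\lambda^3}, \tag{14}$$

$$\frac d{dx}\big[r(1-u)\big]=x^2\Big(\frac X2-\frac{u\delta}{r^2}\Big). \tag{15}$$

Adding Eq. (5) to Eq. (6), and to Eq. (4), eliminates the charge:

$$Y=\frac1W\Big[p+\hat p_\perp-\alpha\Big(\ddot p+\frac{3u\dot p}r+2y\dot p\Big)\Big], \tag{16}$$

$$X=\rho+p+X_1,\qquad X_1=-\frac\alpha F\Big[(\rho+p)(p+G_1)+\frac{\ddot w}2+\frac{u\dot w}r-\frac{y\dot w}2+\frac{2u\dot p}r\Big]. \tag{17}$$

A solution of Eqs. (14)–(17), with $q^2$ defined by Eq. (5), solves all three field equations.

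The second fundamental forms agree on $\Sigma$ when $u(1)=1-\varepsilon$ and $\delta(1)=\delta_*$, where

$$\varepsilon=1-\sqrt{1-\frac{2M}R+\frac{S^2}{R^2}},\qquad \delta_*=\frac{\varepsilon^2-S^2/R^2}{2(1-\varepsilon)}. \tag{18}$$

The first fundamental form only fixes the constant factor in $N$. From Eq. (10),

$$M/R<\varepsilon\le1.172\,M/R\le0.293,\qquad 0<\delta_*\le0.21\,\varepsilon. \tag{19}$$

**Trial functions.** We use Schauder's theorem: a continuous self-map of a nonempty closed convex subset of a Banach space has a fixed point if its image is relatively compact.

Write $1-u=x^2U$ and $\delta=x^2V$. Let $\mathfrak B\subset C[0,1]^2\times\mathbb R^2$ consist of all $(U,V,a,c)$ with

$$0\le U\le2\varepsilon,\qquad 0\le V\le0.51\varepsilon,\qquad 0\le a\le8\varepsilon,\qquad 0\le c\le0.81\varepsilon .$$

For each such element, define $\lambda$ and $\alpha$ by Eq. (11), $G_1$ by Eq. (13), and $ry=1-u+\delta$. Then $\lambda^3\ge1-1.2\varepsilon\ge0.648$, and

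$$\begin{gathered}0.41\le u\le1,\quad 0.865\le\lambda\le1,\quad 0\le ry\le1,\quad 2\le k\le\tfrac72,\\ |G_1|\le1.6\varepsilon,\quad |\alpha|\le\tfrac1{5000},\quad 0.999\le F^{-1},W^{-1}\le1.001.\end{gathered}\tag{20}$$

For $g=h^j$ with $j=2,3$, differentiation gives $|g_x|\le50jx^{49}$ and $|g_{xx}|\le2500jx^{48}$. Since $\ddot g=\lambda^4g_{xx}+2(\lambda u-\lambda^4)g_x/x$, we obtain

$$|\dot g|/r\le50jx^{48},\qquad |\ddot g|\le2600jx^{48}.$$

The derivative terms multiplying $\alpha$ are thus at most $8550\,c\,x^{48}$ in Eq. (16) and $(2750a+4425c)x^{48}$ in Eq. (17). The quotient $\mathcal Y=Y/c$ is well defined also at $c=0$, and

$$1.998h^3-1.72x^{48}\le\mathcal Y\le2.002+1.72x^{48},\qquad |X_1|\le(5.13x^{48}+0.002)\,\varepsilon. \tag{21}$$

Since $h$ decreases, we also have

$$x^{-j}\int_0^xs^{j-1}h^i\,ds\ \ge\ I_{j,i}:=\int_0^1s^{j-1}h^i\,ds=\frac{i!\,50^i}{j(j+50)\cdots(j+50i)}. \tag{22}$$

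The values needed are $0.3053<I_{3,2}<0.3054$, $I_{3,3}>0.2993$, $I_{11/2,3}>0.1497$ and $I_{6,2}>0.14$.

We now define a map $(U,V,a,c)\mapsto(\bar U,\bar V,\bar a,\bar c)$ in two stages.

**The pressure.** Using the trial values, let

$$D(x)=\int_0^x\exp\Big(-\int_s^x\frac{k\,d\tau}\tau\Big)\frac{s\,\mathcal Y}\lambda\,ds .$$

The exponential lies between $(s/x)^{7/2}$ and $(s/x)^2$. Equations (20)–(22) give

$$0.26<1.998(0.1497)-\frac{1.72}{52(0.865)}\le\frac D{x^2}\le\frac1{0.865}\Big(\frac{2.002}4+\frac{1.72}{52}\Big)<0.62. \tag{23}$$

Set $\bar c=\delta_*/D(1)$ and $\bar\delta=x^2\bar V=\bar cD$. Then $\bar\delta(1)=\delta_*$. By Eq. (19), $0<\bar c\le0.81\varepsilon$ and $0<\bar V\le0.51\varepsilon$.

**The density.** Evaluate $X_1$ at $(U,\bar V,a,\bar c)\in\mathfrak B$ and let

$$Z(x)=\int_0^xs^2\Big(\frac{\bar ah^2+\bar ch^3+X_1}2-\frac{u\bar\delta}{r^2}\Big)ds,\qquad \bar U=\frac Z{x^3\lambda}.$$

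The constant $\bar a$ is fixed by the linear condition $Z(1)=\varepsilon\lambda(1)$.

By Eq. (21), the $X_1$ term contributes at most $0.051\varepsilon x^3$ in absolute value. Also $0\le u\bar\delta/r^2\le0.829\bar c$. With $I(x)=\int_0^xs^2h^2ds$, it follows that

$$\frac{\bar a}2I-(0.127\bar c+0.051\varepsilon)x^3\le Z\le\frac{\bar a+\bar c}2I+0.051\varepsilon x^3. \tag{24}$$

At $x=1$, where $0.865\varepsilon\le Z\le\varepsilon$, this gives

$$4.5\,\varepsilon\le\bar a\le7.6\,\varepsilon. \tag{25}$$

Using $0.3053x^3\le I\le x^3/3$ in Eq. (24) now gives $0<\bar U\le1.7\varepsilon$. The map therefore takes $\mathfrak B$ into itself.

**The fixed point.** The map is continuous. On any interval $[x_0,1]$ with $x_0>0$, the derivatives of $\bar U$ and $\bar V$ are bounded uniformly over $\mathfrak B$. Near the center, $k=2+O(x^2)$ and $\mathcal Y/\lambda=\mathcal Y(0)+O(x^2)$ uniformly. Hence $\bar V=\bar V(0)+O(x^2)$, and then $\bar U=\bar U(0)+O(x^2)$, again uniformly. The image is relatively compact by the Arzelà–Ascoli theorem, so a fixed point exists. It solves Eqs. (14)–(17) with the boundary values (18).

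The fixed point is smooth in $x^2$. To see this, write Eq. (14) as

$$(x^2\delta)_x=x^3\big[Y/\lambda-(k-2)V\big].$$

The unknown functions enter the bracket only with a factor $x^2$. Averaging $x^2g$ over $[0,x]$ against a power of $x$ gives a function with one more derivative in $x^2$ than $g$. Thus $\lambda$ and $V$ gain a derivative. The same argument in Eq. (15) then improves $U$, and induction gives smoothness. Since $\lambda(0)=1$ and $y/x$ is smooth in $x^2$, the metric is regular at the center.

**Reality of the charge.** We must still prove that $q^2>0$. Equations (5), (13) and (18) give

$$q^2(0)=0,\qquad q^2(1)=\lambda(1)^2S^2/R^2, \tag{26}$$

and the latter is the required total charge in units of $L$. Equation (7) becomes

$$\frac{dq^2}{dx}=x^5h^2A-c\,x^{53}h^2B+\Theta, \tag{27}$$

where

$$A=(a+ch)(1+\alpha G_0)\frac{Z+r\delta}{x^3},\qquad B=150\lambda^4+2\varphi\lambda u,\qquad \Theta=-\alpha r^4(J_1\rho_x+J_2p_x).$$

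By Eq. (25), $\varepsilon\le a/4.5$ and $c\le0.18a$. Equations (23) and (24) then give

$$0.141a\le(Z+r\delta)/x^3\le0.32a .$$

From Eq. (21), $|X|\le13.6\varepsilon$ and $|Y|\le3.1\varepsilon$. Hence $|\alpha G_0|<0.001$, $|J_1|\le7.35\varepsilon$ and $|J_2|\le14.15\varepsilon$. Altogether,

$$0.14a^2\le A\le0.38a^2,\qquad 83\le B\le152,\qquad |\Theta|\le\eta\,a^2x^{53}h, \tag{28}$$

where $\eta=250|\alpha|\le10|\beta|/R^2\le1/20$.

Suppose that $q^2(x_1)\le0$ for some $x_1\in(0,1)$. Integrating Eq. (27) over $[0,x_1]$ and using Eq. (22), we find

$$(0.14)^2a^2x_1^6\le(152c+\eta a^2)\frac{x_1^{54}}{54},\qquad\text{so}\qquad 152\,c\,x_1^{48}\ge a^2 .$$

Since $83/152-0.38>0.16$, for all $x\ge x_1$ we have

$$\frac{dq^2}{dx}\le-0.16a^2x^5h^2+\eta a^2x^{53}h\le a^2x^{53}h\,(\eta-0.16h).$$

Integrating the positive part with $x^{53}dx\le|dh|/50$ gives

$$q^2(1)\le\frac{a^2}{50}\int_0^{\eta/0.16}h(\eta-0.16h)\,dh=\frac{a^2\eta^3}{7.68}.$$

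We now use Eq. (26), $\lambda(1)\ge0.865$ and $a\le8.91M/R$:

$$\frac SM\le3.72\,\eta^{3/2}\le0.84\,\eta\le8.4\,\frac{|\beta|}{R^2}.$$

This contradicts Eq. (10), so $q^2>0$ on $(0,1]$. By Eq. (27), $q^2/x^6$ is smooth in $x^2$ and positive at the center. The electric field and the charge density are therefore regular, and the construction is complete.

### 4.2 Solution II

In Solution I, both metric potentials and the charge profile vary with $\varphi$. We now take its isotropic member ($\varphi=0$) as a fixed seed and apply the MGD

$$e^{-\chi}=u^2+\varphi b,\qquad b=-x^{52}h^3. \tag{29}$$

Here $u$ and $x=x(r)$ refer to the seed. The deformation is a weighted multiple of the seed pressure, in the spirit of the pressure-like constraint of [12]. Equation (8) gives an exact solution with

$$8\pi\Lambda^0_0=x^{50}h^2g_0,\qquad 8\pi\Lambda^1_1=x^{50}h^3g_1,\qquad 8\pi\Lambda^2_2=x^{50}h^2g_2, \tag{30}$$

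where the $g_i$ are smooth on $[0,1]$. At the surface,

$$g_2(1)=150\,\frac{dx}{dr}\Big(\frac{\xi'}4+\frac1{2r}\Big)>0,$$

so the solution is anisotropic for $\varphi\neq0$. Since $b(R)=0$ and Eq. (9) is unchanged, it matches smoothly to the same exterior. It is regular whenever $0\le\varphi<(0.41)^2$.

### 4.3 Physical Analysis of the Solutions

We adopt the criteria of [13]. A solution is *viable* if its effective density and pressures are positive inside, decrease outward, and satisfy the null, weak, strong and dominant energy conditions together with the Maxwell field. As $q^2\ge0$, all these energy conditions follow from $0\le\hat p_r,\hat p_\perp\le\hat\rho$.

For stability, define

$$v_r^2=\frac{d\hat p_r}{d\hat\rho},\qquad v_\perp^2=\frac{d\hat p_\perp}{d\hat\rho},\qquad \Gamma=\frac{\hat\rho+\hat p_r}{\hat p_r}\,v_r^2 .$$

A solution *meets the stability criteria* if $0\le v_r^2,v_\perp^2\le1$, $|v_\perp^2-v_r^2|\le1$ and $\Gamma>4/3$.

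For Solution I, put $\kappa=c/a\in(0,0.18]$. The profiles (12) decrease outward and satisfy $0\le\hat p_r\le\hat p_\perp\le\kappa\hat\rho$. Moreover,

$$v_r^2=\tfrac32\kappa h,\qquad v_\perp^2=\kappa\big[\tfrac32(1-\varphi)h+\varphi\big],\qquad \Gamma=\tfrac32(1+\kappa h). \tag{31}$$

The local compactness $(1-u^2)/2$ stays below $0.42<4/9$, and the surface redshift is at most $\sqrt2-1$. In [13] the effective variables carry an extra factor $(1+\beta\mu)^{-1}$. Here this changes the quantities (31) by a relative amount of at most $|\beta\mu|<10^{-3}$, so the criteria hold in either convention.

For Solution II, Eq. (30) gives, uniformly on the star,

$$\frac{d\hat\rho}{dh}=h\,[2a+O(\varphi)],\qquad \frac{d\hat p_r}{dh}=h^2[3c+O(\varphi)],\qquad \frac{d\hat p_\perp}{dh}=h^2[3c+O(\varphi)]+2\varphi g_2(1)h .$$

For small $\varphi\ge0$, all three derivatives are positive inside the star, and all three variables vanish at $h=0$. The pressure-to-density ratios, the squared sound speeds and $\Gamma$ differ from their seed values by $O(\varphi)$ uniformly. This proves our main result.

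**Theorem 1.** *Let $M,S,R,\beta$ satisfy Eq. (10).*

*(i) For every $\varphi\in[0,1]$, Eq. (2) has a static spherical solution with matter profiles (12). It is regular at the center and matches smoothly at radius $R$ to the Reissner–Nordström exterior of mass $M$ and charge $S$. It is viable, and throughout the star*

$$0\le\hat p_r\le\hat p_\perp\le0.18\,\hat\rho,\qquad 0\le v_r^2,v_\perp^2\le0.27,\qquad \Gamma\ge\tfrac32 .$$

*(ii) There is $\varphi_0>0$ such that, for $0<\varphi\le\varphi_0$, the deformation (29) of the isotropic member is an exact anisotropic solution with the same exterior. It is viable and meets the stability criteria.*

The data of [13] have $M/R=0.2$, $S/M\in\{0.1,0.8\}$ and $|\beta|/R^2\le0.004$, so they satisfy Eq. (10). For any fixed $\beta$, the theorem covers every $S/M\in(0,1)$ and $M/R\in(0,1/4]$ once $R$ is large enough. For isotropic stars of this kind, the endpoint $S=0$ cannot be included.

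**Theorem 2.** *Let $\beta\neq0$. Consider an isotropic solution ($\varphi=0$), smooth in the interior, that matches smoothly to an exterior with $M>0$ and $S=0$. Interior charge is allowed. Suppose that near $\Sigma$ we have $\mu,P>0$ and $\dot\mu<0$, and that $dP/d\mu\to0$ at $\Sigma$. Then $\liminf_{r\to R}\Gamma\le4/3$.*

*Proof.* Suppose otherwise. By Eq. (9), $\rho$, $p$ and their first derivatives vanish on $\Sigma$, and $p/\rho\to0$. Hence $d\ln p/d\ln\rho\ge\gamma$ near $\Sigma$ for some $\gamma\in(4/3,2)$. Thus $p\le C\rho^\gamma$, where $C$ denotes various positive constants.

Write $e=q^2/r^4\ge0$. Equations (5), (16) and (17) give

$$G_1=0,\qquad X=-\tfrac12\alpha\ddot w,\qquad Y=-\alpha\ddot p,$$

up to errors $O(\rho+|\dot\rho|+e)$. With these leading terms, $J_1\dot\rho+J_2\dot p=\alpha\dot K$, where

$$K=\frac{\dot w^2}{16}+\frac{\dot w\dot p}2=\frac{\dot\rho^2}{16}(1-v_r^2)(1+7v_r^2)\ge\frac{\dot\rho^2}{16}\quad\text{near }\Sigma .$$

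Since $\dot y$ is bounded, Eq. (7) becomes

$$-\frac d{d\ell}\Big[p-e-\alpha^2K-\frac{\alpha^2}2(\rho+p)y\dot w\Big]=y(\rho+p)+O(\rho^2+\dot\rho^2+e). \tag{32}$$

The bracket vanishes on $\Sigma$ because $S=0$. Also $y(R)>0$ because $M>0$.

Let $s$ be the proper depth below $\Sigma$, and put $E=e+\alpha^2\dot\rho^2/32$. The last term in the bracket is bounded in absolute value by $\alpha^2\dot\rho^2/32+C\rho^2$. Moreover, $\rho^2=2\int_0^s\rho|\dot\rho|=o\big(\int_0^s\rho\big)$. Integrating Eq. (32) therefore gives, for small $s$,

$$E+\frac{y(R)}2\int_0^s\rho\ \le\ p+C\int_0^sE .$$

As $p$ increases with depth, Gronwall's inequality yields $E\le Cp$, and then $\int_0^s\rho\le Cp$. The first bound gives $|\dot\rho|\le C\rho^{\gamma/2}$. Consequently,

$$\rho^{2-\gamma/2}\le C\int_0^\rho\frac{\rho\,d\rho}{|\dot\rho|}=C\int_0^s\rho\le C\rho^\gamma .$$

Letting $\rho\to0$ forces $\gamma\le4/3$, a contradiction. $\square$

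In particular, no smoothly matched neutral isotropic star has a polytropic envelope with exponent above $4/3$, however small $\beta\ne0$ may be. The MGD leaves $\mu$, $P$ and $q$ unchanged and needs $b(R)=0$. The same restriction therefore applies to the isotropic seed of any neutral MGD star.

## 5 Conclusions

We have proved that $\mathcal R+\beta\mathcal Q$ gravity admits regular, smoothly matched, charged anisotropic stars throughout the region (10). They satisfy the viability and stability criteria that were examined graphically in [13]. The region contains the masses, radii, charges and couplings used there. It also includes both signs of $\beta$, compactness up to $1/4$, and all charge ratios between $0$ and $1$.

The coupling changes both the decoupled equations and the junction conditions, and the two earlier solutions cannot be matched smoothly. Charge has a structural role in this theory. An isotropic $P\propto\mu^{3/2}$ star exists for every charge ratio in $(0,1)$ at sufficiently large radius, and never for zero net charge.

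The results have the following limits.

- Stability refers to the sound-speed and adiabatic-index criteria. We have not analyzed time-dependent perturbations.
- The matter profiles of Solution I are explicit, but its metric is obtained as a fixed point, and we do not claim uniqueness.
- The constants in Eq. (10) are not optimized, and $\varphi_0$ in Solution II is not computed.
- Our stars have a nearly uniform core supported by electric repulsion. Their charge density need not have one sign, and for small $S/M$ the envelope screens most of the core charge.

## Appendix A

Varying $\int\mathcal Q\sqrt{-g}\,d^4x$ with respect to $g^{\gamma\upsilon}$, with the mixed components $\mathcal T^\gamma_\upsilon$ held fixed, gives

$$H_{\gamma\upsilon}=\tfrac12g_{\gamma\upsilon}(\nabla_\sigma\nabla_\tau\mathcal T^{\sigma\tau}-\mathcal Q)+\tfrac12\Box\mathcal T_{\gamma\upsilon}-\nabla_\sigma\nabla_{(\gamma}\mathcal T^\sigma_{\upsilon)}+\mathcal R_{\sigma(\gamma}\mathcal T^\sigma_{\upsilon)} .$$

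The left side of Eq. (2) is therefore

$$(\mathcal G+\beta H)_{\gamma\upsilon}+\beta\big(\mu\,\mathcal G_{\gamma\upsilon}+\mathcal G_{\sigma(\gamma}\mathcal T^\sigma_{\upsilon)}\big). \tag{A1}$$

The second part has zero time component and spatial components $\alpha(\rho+p)G_i$.

To find the first part, use the metric $-N^2dt^2+n^2d\ell^2+r^2d\Omega^2$. Let ${}^{(3)}\mathcal R$ and $\triangle$ be the spatial scalar curvature and Laplacian. Then

$$\mathcal R+\beta\mathcal Q=F\,{}^{(3)}\mathcal R+(\alpha w-2)\,\triangle N/N .$$

Up to a total derivative, the reduced Lagrangian is

$$\frac1n\Big[4r\dot r\,\frac{d(NF)}{d\ell}+2NF\dot r^2-\alpha r^2\dot w\dot N\Big]+2nNF .$$

At $n=1$, its variational derivatives with respect to $N$, $n$ and $r$ equal $-2r^2$, $-2Nr^2$ and $-4Nr$ times the mixed time, radial and angular components of $\mathcal G+\beta H$. This gives the left sides of Eqs. (4)–(6) with $F$ in place of $W$, the time component taken with reversed sign. Adding the second part of Eq. (A1) restores $W=F+\alpha(\rho+p)$.

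As a check, for $\mu=-P$ one has $\mathcal R+\beta\mathcal Q=F\mathcal R$. Our expressions then reduce to the components of $F\mathcal G_{\gamma\upsilon}+(g_{\gamma\upsilon}\Box-\nabla_\gamma\nabla_\upsilon)F$, as they should.

For Eq. (7), the radial divergence of a tensor $\mathrm{diag}(-t_0,t_1,t_2,t_2)$ is

$$\dot t_1+y(t_0+t_1)+\frac{2u}r(t_1-t_2).$$

It vanishes for the Einstein tensor. Using Eq. (3), the divergences of the two parts of Eq. (A1) are

$$-\alpha\Big[\dot p\,G_0+\frac{\dot w}4(G_0+G_1+2G_2)\Big]\qquad\text{and}\qquad\alpha\big[(\dot\rho+\dot p)G_1-(\rho+p)yG_0\big].$$

Equating their sum to the divergence of the right side of Eq. (2) gives Eq. (7).

## References

[1] T. Harko, F. S. N. Lobo, S. Nojiri and S. D. Odintsov, Phys. Rev. D **84** (2011) 024020.

[2] Z. Haghani, T. Harko, F. S. N. Lobo, H. R. Sepangi and S. Shahidi, Phys. Rev. D **88** (2013) 044023.

[3] S. D. Odintsov and D. Sáez-Gómez, Phys. Lett. B **725** (2013) 437.

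[4] M. Sharif and A. Waseem, arXiv:1904.05885.

[5] E. Barausse, T. P. Sotiriou and J. C. Miller, arXiv:gr-qc/0703132.

[6] P. Pani and T. P. Sotiriou, arXiv:1209.2972.

[7] H.-C. Kim, arXiv:1312.0705.

[8] J. M. M. Senovilla, Phys. Rev. D **88** (2013) 064015.

[9] J. L. Rosa, arXiv:2103.11698.

[10] D. M. Pandya, H. R. Acharya, B. B. Parekh and V. O. Thomas, arXiv:2611.35076.

[11] J. Ovalle, Phys. Rev. D **95** (2017) 104019.

[12] J. Ovalle, R. Casadio, R. da Rocha and A. Sotomayor, Eur. Phys. J. C **78** (2018) 122.

[13] M. Sharif and T. Naseer, arXiv:2403.00253.

[14] K. D. Krori and J. Barua, J. Phys. A **8** (1975) 508.

[15] T. Naseer and M. Sharif, arXiv:2404.01659.

[16] M. Sharif and T. Naseer, arXiv:2203.03268.

[17] H. Shadab, M. Sharif and T. Naseer, arXiv:2610.23993.

[18] B. V. Ivanov, arXiv:gr-qc/0203070.
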